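\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{B^{s,a}_{p,q}}
\newcommand{\F}{F^{s,a}_{p,q}}
\newcommand{\e}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}[section]

\title[The Morse--Sard theorem---the exact range]{The Morse--Sard theorem in anisotropic Besov--Lizorkin--Triebel spaces\\ ---\,the exact range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The anisotropic Besov and Lizorkin--Triebel spaces in which every $C^1$-map from $\R^n$ to $\R^d$ has a null set of critical values are determined for all parameters. The threshold for the smoothness depends only on $p$ and on the $n-d+1$ roughest directions. At the threshold the theorem holds in every Lizorkin--Triebel space, and it fails in a Besov space exactly when $p\le1$ and $q>p$. No embedding into the continuous functions is assumed.
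\end{abstract}

\maketitle

\section{Introduction}

This article settles the question of which anisotropic Besov spaces $\B$ and Lizorkin--Triebel spaces $\F$ obey the Morse--Sard theorem. The spaces are described in Appendix~\ref{app-spaces}.

For a $C^1$-map $f\colon\R^n\to\R^d$ the critical set is
\[
 Z_f=\{\,x\in\R^n\mid \rank Df(x)<d\,\},
\]
and the problem is to decide how much additional smoothness forces the Lebesgue measure $|f(Z_f)|$ to vanish. None is needed for $d\ge n$, so we assume $1\le d<n$. By the theorems of A.~P.~Morse \cite{Mo} and A.~Sard \cite{Sa} the class $C^{n-d+1}$ suffices, and by H.~Whitney's example \cite{Wh} the class $C^{n-d}$ does not. Later work has extended the positive result to H\"older--Zygmund classes and to Sobolev and potential spaces with $sp\ge n$; see in particular \cite{Ba,No,DP,BKK,FKR}. To our knowledge, the Besov spaces of critical smoothness with $p<\infty$ and arbitrary $q$ have not been treated, and neither has any anisotropic class.

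Anisotropy is natural here, because a function of space and time rarely has the same number of derivatives in all variables. A function in $\B$ has, roughly, $s/a_i$ derivatives with respect to $x_i$. We number the coordinates so that
\[
 1=a_1\le a_2\le\dots\le a_n ,
\]
whence $x_n$ is the roughest direction. The isotropic spaces correspond to $a=(1,\dots,1)$.

The critical smoothness turns out to be
\begin{equation}\label{sstar}
 s_*=a_n+(a_d+\dots+a_{n-1})\max\bigl(1,\tfrac1p\bigr).
\end{equation}
Thus $s_*=a_d+\dots+a_n$ for $p\ge1$, and the weights of the $d-1$ smoothest directions never enter. The complete answer reads as follows.

\begin{main}
Let $1\le d<n$. The following three statements are equivalent:
\begin{itemize}
\item[(a)] $|f(Z_f)|=0$ for every $C^1$-map $f\in\B(\R^n,\R^d)$;
\item[(b)] there is no compactly supported $C^1$-map $f\in\B(\R^n,\R^d)$ such that $f(Z_f)\supset[0,1]^d$;
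\item[(c)] $s\ge s_*$, and moreover $q\le p$ if both $s=s_*$ and $p\le1$.
\end{itemize}
The same is true for $\F$ when \textup{(c)} is replaced by the single condition $s\ge s_*$.
\end{main}

Many of the admissible spaces contain unbounded functions. The assumption $f\in C^1$ gives $Z_f$ its classical meaning, and Theorem~\ref{t-diff} below is a version for maps that are merely continuous.

As in the work of Y.~Yomdin \cite{Yo} and of J.~Bourgain, M.~V.~Korobkov and J.~Kristensen \cite{BKK}, we approximate $f$ locally by polynomials and use Yomdin's estimate of their near-critical values. However, the approximation error is in general not controlled uniformly by the norm of $f$. We therefore lift Lebesgue measure from the critical values to a measure on the critical set, and estimate the error only in the mean with respect to this measure, on one box where its density is almost maximal.

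The positive results are stated in Section~\ref{s-pos}. Section~\ref{s-border} presents the counterexamples, derives the Main Theorem and compares it with earlier work. The remaining proofs are given in Section~\ref{s-proofs}, and the quoted tools are collected in the appendices.

\begin{rem}
The parameters range over $s\in\R$ and $0<p,q\le\infty$, with $p<\infty$ for the $F$-spaces. The following abbreviations are used throughout:
\[
 b=a_n,\qquad \alpha=a_1+\dots+a_{d-1},\qquad s_0=a_d+\dots+a_n=|a|-\alpha .
\]
Note that $s_*\ge s_0>b$.
\end{rem}

\section{Critical values in the limiting spaces}\label{s-pos}

By the embeddings \eqref{emb}, every space that fulfils condition (c) is contained in
\[
 X_p=\begin{cases}B^{s_*,a}_{p,\infty}&\text{for }p>1,\\ F^{s_*,a}_{p,\infty}&\text{for }p\le1.\end{cases}
\]
Hence only $X_p$ has to be studied. Multiplication by a cut-off function reduces all statements to maps with compact support.

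\subsection{A working notion of critical points}

Let $f\in X_p$ be continuous with compact support. Denote by $f_j$ its dyadic pieces, by $S_kf=f_0+\dots+f_k$ the partial sums and by $f_j^*$ the Peetre maximal functions, cf.\ \eqref{peetre}. We fix an integer $M>s_*$ and set
\begin{equation}\label{eps}
 \e_k(x)=\sum_{j=0}^k2^{(j-k)M}f_j^*(x),\qquad
 L(x)=\lim_{k\to\infty}DS_kf(x),
\end{equation}
the latter wherever the limit exists. If $f\in C^1$, then $L=Df$ everywhere.

\begin{defi}
For $\Lambda\ge1$ let $K_\Lambda$ be the Borel set of those $x$ with $|x|\le\Lambda$ for which $L(x)$ exists, $\rank L(x)<d$, and
\[
 \e_k(x)\le\Lambda2^{-kb},\qquad |DS_kf(x)|\le\Lambda\qquad\text{for all }k\ge0 .
\]
\end{defi}

\begin{thm}\label{t-core}
If $f\in X_p$ is continuous with compact support, then $|f(K_\Lambda)|=0$ for every $\Lambda$.
\end{thm}

For an isotropic space every critical point of a $C^1$-map lies in some $K_\Lambda$. In the anisotropic case a bounded gradient only yields $\e_k\le C2^{-k}$, so a second result is needed.

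\begin{thm}\label{t-large}
Let $f\in X_p$ be a $C^1$-map with compact support. Then the set of $x\in Z_f$ with $\sup_k2^{kb}\e_k(x)=\infty$ is mapped by $f$ onto a null set.
\end{thm}

\subsection{Maps that are merely continuous}

We call $f$ \emph{$a$-differentiable} at $x$ if there is a polynomial map $P$ such that
\[
 f(x+h)=P(h)+o(|h|_a^{\,b})\qquad\text{for }h\to0 .
\]
Then $f$ is differentiable at $x$ with $Df(x)=DP(0)$. For $a=(1,\dots,1)$ this is ordinary differentiability. For $a=(1,\dots,1,2)$ it is the usual parabolic expansion, of second order in space and first order in time.

\begin{thm}\label{t-diff}
Let $f\in X_p$ be continuous. Then the set of points at which $f$ is $a$-differentiable with $\rank Df<d$ is mapped onto a null set.
\end{thm}

\begin{rem}
Points where $f$ is not differentiable are not counted as critical here. That their image is negligible is a Luzin $N$-property, which is a separate question; for potential spaces with $sp>n$ it is answered in \cite{FKR}.
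\end{rem}

\section{The borderline cases}\label{s-border}

On the borderline $s=s_*$ there are three families of spaces:
\begin{itemize}
\item $B^{s_*,a}_{p,q}$ and $F^{s_*,a}_{p,q}$ with $p>1$;
\item $F^{s_*,a}_{p,q}$ with $p\le1$;
\item $B^{s_*,a}_{p,q}$ with $p\le1$.
\end{itemize}
Section~\ref{s-pos} covers the first two for all $q$, and the third for $q\le p$. The next theorem shows that nothing more is true.

\subsection{Counterexamples}

\begin{thm}\label{t-counter}
Each of the following spaces contains a compactly supported $C^1$-map $f\colon\R^n\to\R^d$ with $f(Z_f)\supset[0,1]^d$:
\begin{itemize}
\item[(i)] $B^{\sigma,a}_{p,\infty}$, for $p\ge1$ and $b<\sigma<s_0$;
\item[(ii)] $B^{s_*,a}_{p,q}$, for $p\le1$ and $p<q<\infty$.
\end{itemize}
\end{thm}

\begin{rem}
Part (i) is an anisotropic form of the familiar nested construction that goes back to \cite{Wh}. In (ii) the slope of a function is halved again and again without losing any of its values. Each halving is distributed over many frequencies, which is cheap for $q>p$. Spreading over many frequencies is a known device in counterexamples for traces; cf.\ \cite[Lem.~1]{FJS}.
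\end{rem}

\subsection{Consequences}

\begin{proof}[Proof of the Main Theorem]
Clearly (a) implies (b). If (c) fails, then by \eqref{emb} the space contains one of those in Theorem~\ref{t-counter}, so (b) fails. If (c) holds, we may assume that $f\in X_p$ has compact support. Since $DS_kf$ converges uniformly to $Df$, every point of $Z_f$ belongs either to the set in Theorem~\ref{t-large} or to $K_\Lambda$ for an integer $\Lambda$. Hence (a) follows from Theorems~\ref{t-core} and~\ref{t-large}.
\end{proof}

In the isotropic case, where we omit $a$, Theorems~\ref{t-diff} and~\ref{t-counter} give the next two corollaries.

\begin{cor}\label{c1}
Let $1<p\le\infty$. If $f\in B^{n-d+1}_{p,\infty}(\R^n,\R^d)$ is continuous, then the points where $f$ is differentiable with $\rank Df<d$ have a null image.
\end{cor}

For $p=\infty$ this is A.~Norton's theorem for the Zygmund class \cite{No}, which extends that of S.~M.~Bates for $C^{n-d,1}$ \cite{Ba}. L.~De~Pascale \cite{DP} treated $W^{n-d+1}_p$ for $p>n$. M.~V.~Korobkov and J.~Kristensen \cite{KK} lowered the integrability to the Lorentz space $L_{p,1}$ with $(n-d+1)p=n$. The most general results known to us are those of A.~Ferone, M.~V.~Korobkov and A.~Roviello \cite{FKR}. They concern potential spaces with $sp>n$ and their Lorentz versions with $sp=n$, and they include Hausdorff measures, which we do not consider. For $1<p<\infty$ the space $B^{n-d+1}_{p,\infty}$ is strictly larger than $W^{n-d+1}_p$, and Corollary~\ref{c1} requires no relation between $p$ and $n$.

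\begin{cor}\label{c2}
Let $0<p\le1$ and $s=1+(n-d)/p$. The conclusion of Corollary~\ref{c1} holds in $F^s_{p,q}$ for all $q$, and in $B^s_{p,q}$ for $q\le p$. It fails in $B^s_{p,q}$ for $q>p$, even for $C^1$-maps.
\end{cor}

The case $p=d=1$ should be compared with the theorem of \cite{BKK} for $W^n_1(\R^n)$. That space belongs to neither scale, and its theorem is not contained in ours. Corollary~\ref{c2} shows that it has a counterpart in $F^n_{1,\infty}$, and that it cannot be extended to the Nikol'skij space $B^n_{1,\infty}\supset W^n_1$.

Finally, let $l_1\ge\dots\ge l_n\ge1$ be integers and $1<p<\infty$. The Sobolev space $W^l_p$ of all $f\in L_p$ with $\partial_i^{l_i}f\in L_p$ for $i=1,\dots,n$ equals $F^{l_1,a}_{p,2}$ with $a_i=l_1/l_i$; cf.\ \cite{Ya}. This gives:

\begin{cor}
Every $C^1$-map in $W^l_p(\R^n,\R^d)$ has a null set of critical values if, and only if,
\[
 \frac1{l_d}+\dots+\frac1{l_n}\le1 .
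\]
\end{cor}

For example, for real functions of $m$ space variables and time, with $2r$ derivatives in space and $r$ in time, the exact condition is $2r\ge m+2$.

\section{Proofs}\label{s-proofs}

\subsection{Preparations}

Up to the end of Section~\ref{ss-23}, $s=s_*$ and $f\in X_p$ is continuous with compact support. All sets considered lie in a fixed large ball $\Omega$, and constants may depend on $f$, $\Omega$ and $\Lambda$.

Let $\Delta_k$ be the diagonal matrix with entries $2^{-\lfloor ka_i\rfloor}$. The \emph{boxes of generation $k$} are the sets $\Delta_k(z+[0,1)^n)$, $z\in\mathbb Z^n$. They partition $\R^n$, each generation refines the preceding one, and their volume is comparable to $2^{-k|a|}$. We write $k(Q)$ for the generation of $Q$.

The definition of $f_j^*$ gives
\begin{equation}\label{harnack}
 \e_k(x)\le C\e_k(y)\qquad\text{if $x,y$ lie in one box of generation $k$}.
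\end{equation}
Since $M>s$, it follows from \eqref{maxineq} that
\begin{equation}\label{norms}
 \sup_k\|2^{ks}\e_k\|_{L_p(\Omega)}<\infty,\qquad\text{and}\qquad
 G:=\sup_k2^{ks}\e_k\in L_p\quad\text{if }p\le1 .
\end{equation}
No other use is made of the norm of $f$. So we may replace $p=\infty$ by $p=2$, which does not change $s_*$.

Let $Q$ be a box of generation $k$. By \eqref{deriv}, after rescaling $Q$ to the unit cube, the derivatives of order $M+1$ of $S_kf$ are bounded by $C\inf_Q\e_k$. Taylor's formula gives a polynomial map $P_Q$ of degree at most $M$ with
\begin{equation}\label{taylor}
 |S_kf-P_Q|+\sum_{i=1}^n2^{-ka_i}|\partial_i(S_kf-P_Q)|\le C\inf_Q\e_k\qquad\text{on }Q .
\end{equation}
Where $L(x)$ exists, we denote its columns by $L_i(x)$ and put
\[
 T_k(x)=\e_k(x)+|f(x)-S_kf(x)|+\sum_{i=1}^n2^{-ka_i}|L_i(x)-\partial_iS_kf(x)| .
\]
By \eqref{deriv},
\begin{equation}\label{tails}
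 |f-S_kf|\le\sum_{j>k}\e_j,\qquad |L_i-\partial_iS_kf|\le C\sum_{j>k}2^{ja_i}\e_j .
\end{equation}
Together with \eqref{norms} and $s>b$ this yields
\begin{equation}\label{tau}
 T_k\le\tau_k:=C\sum_{j\ge k}2^{(j-k)b}\e_j,\qquad \|\tau_k\|_{L_p(\Omega)}\le C2^{-ks}.
\end{equation}

The singular values of a $d\times n$-matrix are denoted by $\sigma_1\ge\dots\ge\sigma_d$.

\begin{lem}\label{l-box}
Let $Q$ be a box of generation $k$, and let $\eta>0$ and $\lambda_1,\dots,\lambda_d\ge0$. Suppose that $T_k(x)\le\eta$ and $\sigma_i(L(x)\Delta_k)\le\lambda_i$, $i=1,\dots,d$, for all $x$ in a set $E\subset Q$. Then
\begin{equation}\label{box1}
 |f(E)|\le C\prod_{i=1}^d(\lambda_i+\eta).
\end{equation}
In particular, if $E\subset Q\cap K_\Lambda$ and $T_k\le\eta\le C'2^{-ka_d}$ on $E$, then
\begin{equation}\label{box2}
 |f(E)|\le C\eta\,2^{-k\alpha},
\end{equation}
with $C$ depending on $C'$.
\end{lem}

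\begin{proof}
For $x\in E$, \eqref{taylor} gives
\begin{equation}\label{close}
 |f(x)-P_Q(x)|+\|(L(x)-DP_Q(x))\Delta_k\|\le C\eta .
\end{equation}
Hence $\sigma_i(DP_Q(x)\Delta_k)\le\lambda_i+C\eta$. Now rescale $Q$ to the unit cube and apply Proposition~\ref{p-yomdin}. On $K_\Lambda$ one may take $\lambda_i=C2^{-ka_i}$ for $i<d$ and $\lambda_d=0$, which gives \eqref{box2}.
\end{proof}

A \emph{column} of generation $k$ and height $\rho$ is obtained from a box of generation $k$ by replacing its last factor with an interval of length $\rho$.

\begin{lem}\label{l-col}
Suppose that $f\in C^1$. If $E\subset Z_f$ lies in a column of generation $k$ and height $\rho\le\eta$, and $T_k\le\eta$ on $E$, then $|f(E)|\le C\eta2^{-k\alpha}$.
\end{lem}

\begin{proof}
The image of a rectangle under $f$ has measure at most $C$ times the product of its $d$ longest sides. To see this, cover it by cubes whose side is the shortest of these $d$ sides. For the column this gives $C2^{-k\alpha}\max(2^{-ka_d},\rho)$, which settles the case $\eta\ge2^{-ka_d}$.

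Otherwise fix $y\in E$ and let $Q\ni y$ be the box of generation $k$. For $x\in E$ put $\tilde x=(x_1,\dots,x_{n-1},y_n)\in Q$. Since $\partial_nf$ is bounded, we have $|\partial_nS_kf|\le C$ and $|\partial_n\partial_iS_kf|\le C2^{ka_i}$. As $|x-\tilde x|\le\eta$, inequality \eqref{close} remains true with $P_Q(\tilde x)$ and $DP_Q(\tilde x)$ in place of $P_Q(x)$ and $DP_Q(x)$. The proof of Lemma~\ref{l-box} now applies.
\end{proof}

\begin{lem}\label{l-thin}
Let $\nu$ be a finite Borel measure on $\R^n$, and let $H>0$. Suppose that numbers $w_R\ge0$ are given for all boxes $R$ with $k(R)\ge k_0$, and that $H\sum_Rw_R<\nu(\R^n)$. Then there is a restriction $\mu\ne0$ of $\nu$ to a Borel set such that
\begin{equation}\label{thin}
 H\sum_{R\subset Q,\ \mu(R)>0}w_R\le\mu(Q)\qquad\text{whenever }k(Q)\ge k_0 .
\end{equation}
\end{lem}

\begin{proof}
List the boxes so that each occurs infinitely often. Start with $\nu$ and run through the list. Whenever the current measure violates \eqref{thin} for the current box $Q$, delete its mass in $Q$. The mass lost in such a step is less than $H\sum w_R$, where the sum extends over boxes that become null in this step. A box becomes null at most once, so the decreasing limit $\mu$ is not zero. Each time $Q$ has been examined, \eqref{thin} holds for $Q$ and the current measure. The left-hand side for $\mu$ is no larger, so \eqref{thin} passes to the limit.
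\end{proof}

\subsection{Proof of Theorem~\ref{t-core}}

Write $K=K_\Lambda$ and suppose that $|f(K)|>0$. By the Jankov--von Neumann theorem \cite[18.1]{Ke}, $f$ has a Lebesgue measurable right inverse $f(K)\to K$. The image of Lebesgue measure under this map is a finite measure $\nu\ne0$, concentrated on $K$, with
\begin{equation}\label{nu}
 \nu(E)\le|f(E\cap K)|\qquad\text{for all Borel sets }E .
\end{equation}
On $K$ we have $T_k\le C2^{-kb}$. Indeed, \eqref{tails} applies to the indices with $a_i<b$, and $|L_i-\partial_iS_kf|\le2\Lambda$ to the others. So \eqref{box2} yields
\begin{equation}\label{frost}
 \nu(Q)\le C2^{-k(Q)(\alpha+b)}\qquad\text{for every box }Q .
\end{equation}
Steps 1 and 2 show that $\nu$ is absolutely continuous. Steps 3 and 4 show that this is impossible.

\smallskip
\emph{Step 1: a sparse majorant on null sets.}
Let $K_0\subset K$ be compact with $|K_0|=0$, and fix $k_0$. The union $U$ of the boxes of generation $k_0$ that meet $K_0$ satisfies $|U|\to0$ as $k_0\to\infty$. Put $\theta=(s-b)/2$ and
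\[
 m_R=1+2^{k(R)s}\sup_R\e_{k(R)} .
\]
A box $R$ that meets $K_0$ and has $k(R)\ge k_0$ is called \emph{selected} if
\[
 m_R\ge2^{\theta(k(R)-k(R'))}m_{R'}\qquad\text{for all boxes $R'\supset R$ with }k(R')\ge k_0 .
\]
Set $w_R=m_R2^{-k(R)(s+\alpha)}$ if $R$ is selected, and $w_R=0$ otherwise.

Let $x\in K_0$ and $j\ge k_0$. Among the boxes $R\ni x$ with $k_0\le k(R)\le j$, one that maximises $2^{-\theta k(R)}m_R$ is selected. For this box,
\[
 2^{jb}\e_j(x)\le2^{-2\theta j}\,2^{\theta(j-k(R))}m_R=2^{-\theta(j-k(R))}\,w_R\,2^{k(R)(\alpha+b)} .
\]
Summing over $j\ge k$ and using \eqref{tau}, we obtain
\begin{equation}\label{dom}
 T_k(x)\le C2^{-kb}\sum_{R\ni x}2^{-\theta(k-k(R))_+}\,w_R\,2^{k(R)(\alpha+b)}
 \qquad(x\in K_0,\ k\ge k_0),
\end{equation}
where $C$ is independent of $k_0$. We claim that
\begin{equation}\label{small}
 \sum_Rw_R\to0\qquad\text{as }k_0\to\infty .
\end{equation}

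For $p>1$ we have $s+\alpha=|a|$, hence $w_R\le Cm_R|R|$. The selected boxes of generation $k$ lie in $U$ and have $m_R\ge2^{\theta(k-k_0)}$. By \eqref{harnack} and \eqref{norms} they also satisfy $\sum m_R^p|R|\le C$. The inequalities of H\"older and Chebyshev therefore give
\[
 \sum_{k(R)=k}w_R\le C\min\bigl(|U|^{1-1/p},\,2^{-\theta(p-1)(k-k_0)}\bigr),
\]
and \eqref{small} follows by summation over $k\ge k_0$.

For $p\le1$, a selected box meets $K$, so that $m_R\le C2^{k(R)(s-b)}$. Since $(s-b)p=s_0-b$, this gives
\[
 w_R\le Cm_R^p\,2^{k(R)((s-b)(1-p)-s-\alpha)}\le Cm_R^p|R| .
\]
Along the selected boxes containing a point $x$, the numbers $m_R$ increase by at least the factor $2^\theta$ at each step, and they are all at most $C(1+G(x))$. Hence $\sum_Rw_R\le C\int_U(1+G)^p\,dx$, which proves \eqref{small}.

\smallskip
\emph{Step 2: the extremal box.}
Suppose that $\nu(K_0)>0$, and let $H\ge1$ be a constant to be chosen. By \eqref{small} we may take $k_0$ so large that Lemma~\ref{l-thin} applies to $\nu|_{K_0}$. For the resulting measure $\mu$ put
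\[
 D=\sup_{k(R)\ge k_0}2^{k(R)(\alpha+b)}\mu(R).
\]
Then $0<D\le C$ by \eqref{frost}. Choose a box $Q$, of generation $k\ge k_0$, with
\begin{equation}\label{extr}
 \mu(Q)\ge\tfrac12D\,2^{-k(\alpha+b)} .
\end{equation}
We integrate \eqref{dom} over $Q$ with respect to $\mu$. If $R\supsetneq Q$, then \eqref{thin} gives $Hw_R\le\mu(R)$, so $w_R2^{k(R)(\alpha+b)}\le D/H$. These boxes thus contribute at most $CD\mu(Q)/H$ to the integral of the sum. The boxes $R\subset Q$ contribute
\[
 \sum_{R\subset Q}w_R2^{k(R)(\alpha+b)}\mu(R)\le D\sum_{R\subset Q,\ \mu(R)>0}w_R\le\frac DH\,\mu(Q).
\]
Consequently $T_k\le C2^{-kb}D/H$ on a subset of $Q\cap K_0$ whose $\mu$-measure is at least $\mu(Q)/2$. By \eqref{nu} and \eqref{box2},
\[
 \mu(Q)\le C\,\frac DH\,2^{-k(\alpha+b)},
\]
with $C$ independent of $H$ and $k_0$. This contradicts \eqref{extr} when $H$ is large. Hence $\nu$ vanishes on compact null sets and is absolutely continuous.

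\smallskip
\emph{Step 3: reductions in the absolutely continuous case.}
There are now a Borel set $E\subset K$ with $|E|>0$ and a constant $c>0$ such that
\begin{equation}\label{lower}
 |f(E')|\ge c|E'|\qquad\text{for all Borel sets }E'\subset E .
\end{equation}
We may replace $E$ by any Borel subset of positive measure, and constants may depend on the set chosen. By \eqref{tau}, the set $E_k=\{x\in E\mid T_k(x)\le C2^{-ks}\}$ has measure at least $|E|/2$ if $C$ is large. At most $C2^{k|a|}$ boxes of generation $k$ meet $E$. So \eqref{box2} gives $|f(E_k)|\le C2^{k(s_0-s)}$, which contradicts \eqref{lower} if $p<1$. From now on $p\ge1$, so that $s=s_0$ and
\begin{equation}\label{tau1}
 \int_\Omega\tau_k\,dx\le C2^{-ks}.
\end{equation}

Consider the index sets $I$ with $d-1$ elements and $\sum_{i\in I}a_i=\alpha$. Suppose that, for every such $I$, the vectors $L_i(x)$, $i\in I$, are linearly dependent at all $x\in E$. Taking exterior products, we find a $\delta>0$ such that
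\[
 \prod_{i<d}\sigma_i(L(x)\Delta_k)\le C2^{-k(\alpha+\delta)}\qquad(x\in E).
\]
At each $x\in E$, some $i<d$ then has $\sigma_i(L(x)\Delta_k)\le C2^{-k(a_i+\delta/d)}$. Split $E_k$ according to this index and apply \eqref{box1}. This gives $|f(E_k)|\to0$, again contradicting \eqref{lower}.

After shrinking $E$ and permuting variables of equal weight, we may thus assume that $L_1,\dots,L_{d-1}$ are independent on $E$. Write $x=(x',x'')$ with $x'\in\R^{d-1}$, and
\[
 f=(u,v),\qquad S_lf=(u_l,v_l),
\]
where $v$ and $v_l$ are the last components. Shrinking $E$ again and making a linear change of coordinates in $\R^d$, we arrange that the upper left $(d-1)\times(d-1)$-block of $L(x)$ is within $1/4$ of the identity on $E$. (For $d=1$ the variables $x'$ and $u$ are absent, and the set $W$ below is a point of measure one.)

By \eqref{norms}, $2^{lb}\e_l\to0$ almost everywhere. By Egorov's theorem we may assume that this convergence, as well as $DS_lf\to L$, is uniform on $E$. According to \eqref{deriv}, the oscillation of $DS_lf$ on the box of generation $l$ containing $x$ is at most $C\sum_{j\le l}2^{j-l}2^{jb}\e_j(x)$. Therefore, for all large $l$,
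\begin{equation}\label{nondeg}
 \|D_{x'}u_l-I\|\le\tfrac12,\qquad|DS_lf|\le C_0
 \qquad\text{on all boxes of generation $l$ that meet $E$.}
\end{equation}

\smallskip
\emph{Step 4: flatness along the fibres.}
For a box $Q$ let $Q^*$ be its concentric dilate by a large odd integer, which depends only on $C_0$ and $n$. Fix $r\in\mathbb N$, let $k$ be large and put $l=k+r$. The constants below are independent of $r$ and $k$.

Call a box $Q$ of generation $k$ \emph{full} if $|E\cap R|\ge|R|/2$ for each box $R\subset Q^*$ of generation $l$. By Lebesgue's density theorem, the full boxes have total measure at least $|E|/2$ when $k$ is large in terms of $r$. The sets $Q^*$ have bounded overlap. So by \eqref{tau1} there is a full box $Q$ with
\begin{equation}\label{goodbox}
 \int_{Q^*}\tau_l\,dx\le C2^{-ls}|Q| .
\end{equation}
Note that \eqref{nondeg} holds throughout $Q^*$.

For $i\ge d$ put $J_i[g]=\det(\partial_1g,\dots,\partial_{d-1}g,\partial_ig)$. Let $R\subset Q^*$ be a box of generation $l$. As $R$ meets $K$, \eqref{taylor} and \eqref{nondeg} show that $DP_R$ is bounded on $R$. Since $a_j\le a_i$ for $j<d$, and since $\rank L<d$ on $E$, we get
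\[
 |J_i[S_lf]-J_i[P_R]|\le C2^{la_i}\e_l\ \text{ on }R,\qquad
 |J_i[P_R]|\le C2^{la_i}T_l\ \text{ on }E\cap R .
\]
The Remez inequality \eqref{remez} for the polynomial $J_i[P_R]$ gives $\int_R|J_i[S_lf]|\,dx\le C2^{la_i}\int_R\tau_l\,dx$. Summing over $R$ and using \eqref{goodbox}, we find
\begin{equation}\label{minors}
 \sum_{i\ge d}2^{-ka_i}\int_{Q^*}|J_i[S_lf]|\,dx\le C\eta|Q|,\qquad\text{where }\eta=2^{-r(s-b)}2^{-ks}.
\end{equation}

Write $Q=Q'\times Q''$, and let $W\subset\R^{d-1}$ be the open $2^{-ka_d}$-neighbourhood of $u_l(Q)$. The diameter of $Q''$ is at most $C2^{-ka_d}$. Hence, for $(w,x'')\in W\times Q''$, there is a $y'\in Q'$ with $|u_l(y',x'')-w|\le C2^{-ka_d}$. All sides of $Q'$ have length at least $2^{-ka_d}$. By \eqref{nondeg}, the contraction principle and the choice of $Q^*$, the equation $u_l(x',x'')=w$ has exactly one solution $x'=X(w,x'')$ with $(x',x'')\in Q^*$. The smooth map $(w,x'')\mapsto(X(w,x''),x'')$ is injective, its Jacobian is comparable to $1$, and its range contains $Q$. In particular
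\begin{equation}\label{W}
 |W|\le C|Q^*|/|Q''|\le C2^{-k\alpha}.
\end{equation}

Put $V(w,x'')=v_l(X(w,x''),x'')$, and let $\overline V(w)$ be the mean of $V(w,\cdot)$ over $Q''$. By the chain rule,
\[
 |\nabla\overline V|\le C,\qquad \partial_{x_i}V=\frac{J_i[S_lf]}{\det D_{x'}u_l}\quad(i\ge d).
\]
Apply the $L_1$-Poincar\'e inequality on $Q''$ and integrate over $W$. After a change of variables, \eqref{minors} gives
\[
 \int_Q|v_l-\overline V(u_l)|\,dx\le C\eta|Q| .
\]
Moreover $\int_{E\cap Q}|f-S_lf|\,dx\le C\eta|Q|$ by \eqref{goodbox}. Since $|E\cap Q|\ge|Q|/2$, both integrands are at most $C\eta$ on a Borel set $E'\subset E\cap Q$ with $|E'|\ge|Q|/4$. For large $k$ and $x\in E'$, the segment from $u_l(x)$ to $u(x)$ lies in $W$, because $s>a_d$. Thus
\[
 f(E')\subset\{\,(w,t)\mid w\in W,\ |t-\overline V(w)|\le C\eta\,\}.
\]
Now \eqref{lower}, \eqref{W} and $s+\alpha=|a|$ yield
\[
 \tfrac c4|Q|\le|f(E')|\le C\eta2^{-k\alpha}\le C2^{-r(s-b)}|Q| .
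\]
This is false for large $r$, and Theorem~\ref{t-core} is proved.\qed

\subsection{The other assertions of Section~\ref{s-pos}}\label{ss-23}

\subsubsection*{Proof of Theorem~\ref{t-large}}
Only points in the support of $f$ need be considered. Put $\kappa_k=2^{kb}\e_k$ and fix $0<\delta<p$.

\smallskip
\emph{Step 1.} We show that each $x$ with $\sup_k\kappa_k(x)=\infty$ satisfies
\begin{equation}\label{record}
 \kappa_k(x)\ge1,\qquad T_k(x)\le\kappa_k(x)^{1+\delta}\,2^{-kb}
\end{equation}
for infinitely many $k$. The point $x$ is fixed and suppressed. Put $c_0=b$ and $c_i=b-a_i$ for $1\le i\le n$. Since $f$ and $Df$ are bounded, \eqref{tails} gives
\begin{equation}\label{mins}
 2^{kb}T_k\le\kappa_k+C\sum_{i=0}^n\min\Bigl(2^{kc_i},\ \sum_{j>k}2^{-(j-k)c_i}\kappa_j\Bigr).
\end{equation}
Let $\gamma=\limsup k^{-1}\log_2\kappa_k$, so that $0\le\gamma\le b$. Choose $\gamma'>\gamma$ such that no $c_i$ lies in $(\gamma,\gamma']$. There is a sequence of indices $k_1\to\infty$ along which $\kappa_{k_1}\to\infty$ and $2^{\gamma k_1}\le\kappa_{k_1}^{1+\delta/2}$.

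For such a $k_1$, let $k$ maximise $2^{-\gamma'j}\kappa_j$ over $j\ge k_1$. This is possible because the sequence tends to zero. If $c_i>\gamma'$, the corresponding series in \eqref{mins} is at most $C_x\kappa_k$. If $c_i\le\gamma$, we use $\kappa_k\ge2^{\gamma(k-k_1)}\kappa_{k_1}$ to get
\[
 2^{kc_i}\le2^{k\gamma}\le\kappa_k\,\kappa_{k_1}^{\delta/2}\le\kappa_k^{1+\delta/2}.
\]
So $2^{kb}T_k\le C_x\kappa_k^{1+\delta/2}$. Since $\kappa_k\ge\kappa_{k_1}\to\infty$, \eqref{record} follows.

\smallskip
\emph{Step 2.} For $t=1,2,4,\dots$ let $E_{k,t}$ be the set of $x\in Z_f\cap\operatorname{supp}f$ that satisfy \eqref{record} and $t\le\kappa_k(x)<2t$. By Step~1 and the Borel--Cantelli lemma it suffices to prove that $\sum_{k,t}|f(E_{k,t})|<\infty$.

The $f_j$ are bounded and Lipschitz, uniformly in $j$. Hence so are the $f_j^*$ and the $\e_k$. Partition $\R^n$ into columns of generation $k$ and height $\rho=ct2^{-kb}$, with a small constant $c>0$. By the Lipschitz bound and \eqref{harnack}, every column that meets $E_{k,t}$ is contained in
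\[
 \Omega_{k,t}=\{\,x\in\Omega\mid\e_k(x)\ge c't2^{-kb}\,\}
\]
for some constant $c'>0$. There are consequently at most $Ct^{-1}2^{k|a|}|\Omega_{k,t}|$ such columns. Lemma~\ref{l-col}, with $\eta=(2t)^{1+\delta}2^{-kb}$, now gives
\[
 |f(E_{k,t})|\le Ct^\delta\,2^{k(s_0-b)}|\Omega_{k,t}| .
\]
We claim that
\begin{equation}\label{weak}
 \sum_k2^{k(s_0-b)}|\Omega_{k,t}|\le Ct^{-p}.
\end{equation}
For $p>1$ this holds because $|\Omega_{k,t}|\le Ct^{-p}2^{-k(s_0-b)p}$ by \eqref{norms}. For $p\le1$ we have $s_0-b=(s-b)p$, and $G\ge c't2^{k(s-b)}$ on $\Omega_{k,t}$. Summing a geometric series at each point, we bound the left-hand side of \eqref{weak} by $Ct^{-p}\int G^p\,dx$. Since $\delta<p$, the sum over $t$ converges.\qed

\subsubsection*{Proof of Theorem~\ref{t-diff}}
We may assume that $f$ has compact support. By Theorem~\ref{t-core} it is enough to show that each point $x$ in question lies in some $K_\Lambda$.

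We may drop from $P$ all monomials $h^\beta$ with $a\cdot\beta>b$. Then $\rho(h)=f(x+h)-P(h)$ is $o(|h|_a^b)$ at the origin and is bounded by $C|h|_a^b$ on $\R^n$. The operators $S_k$ reproduce polynomials. Hence for $j\ge1$
\[
 |f_j(x+y)|=|\rho_j(y)|\le C2^{-jb}(1+2^j|y|_a)^b .
\]
As $N>b$ in \eqref{peetre} and $M>b$, it follows that $\e_k(x)\le C2^{-kb}$. Finally, dominated convergence gives $\partial_iS_k\rho(0)=o(2^{k(a_i-b)})$, so $DS_kf(x)\to DP(0)=Df(x)$.\qed

\subsection{Proof of Theorem~\ref{t-counter}}

We write $x=(x',x'')$ and $a=(a',a'')$, with $x''=(x_d,\dots,x_n)$. Fix $\chi\in C_0^\infty(\R^{d-1})$ equal to $1$ near $[0,1]^{d-1}$. It suffices to construct a compactly supported $C^1$-function $g(x'')$ such that $\chi(x')g(x'')$ lies in the given space and every number in $[0,1]$ is a critical value of $g$. Indeed, if $\vartheta\in C_0^\infty$ equals $1$ on a large ball, then
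\[
 f(x)=\chi(x')\bigl(\vartheta(x'')x',\ g(x'')\bigr)
\]
has the required properties.

The norms are estimated as follows. Let $\varphi\in C_0^\infty(\R^{n-d+1})$ and $s>0$; if $p<1$, assume that $\varphi$ has vanishing moments up to a sufficiently high order. Let $Y_k$ be finite sets such that the points $2^{ka''}z$, $z\in Y_k$, have mutual distances at least $1$. Then
\begin{equation}\label{bumps}
 \Bigl\|\sum_kA_k\sum_{z\in Y_k}\chi(x')\varphi\bigl(2^{ka''}(x''-z)\bigr)\Bigr\|_{\B}
 \le C\,\bigl\|\bigl(2^{k(s-s_0/p)}A_k\,(\#Y_k)^{1/p}\bigr)_k\bigr\|_{\ell_q}.
\end{equation}
To see this, split $\chi$ by a partition of unity at the scale $2^{-ka'}$. Each term becomes a sum of at most $C2^{k\alpha}$ multiples of atoms, and Proposition~\ref{p-atoms} applies.

\smallskip
\emph{Part} (i). Since $\sigma<s_0$, for a large integer $r$ the open unit cube of $\R^{n-d+1}$ contains $m\ge2^{r\sigma}$ disjoint translates $R_0,\dots,R_{m-1}$ of $2^{-ra''}[0,1]^{n-d+1}$. Choose $\varphi$, smooth and supported in the open cube, with $\varphi=j/m$ near $R_j$. Repeating the pattern inside each $R_j$, we obtain $m^i$ rectangles at level $i$, with lower corners forming a set $Y_{ri}$; here $Y_0=\{0\}$. Put
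\[
 g(x'')=\sum_{i\ge0}m^{-i}\sum_{z\in Y_{ri}}\varphi\bigl(2^{ria''}(x''-z)\bigr).
\]
The series converges in $C^1$, because $m^{-i}\le2^{-ri\sigma}$ and $\sigma>b$. Since $\#Y_{ri}\le2^{ris_0}$, \eqref{bumps} shows that $\chi g\in B^{\sigma,a}_{p,\infty}$. Every term of the series is constant near the limiting Cantor set, so $\nabla g=0$ there. The values of $g$ on this set are all the sums $\sum_{i\ge1}j_im^{-i}$ with $0\le j_i<m$, and these fill $[0,1]$.

\smallskip
\emph{Part} (ii). Choose $\varphi$, smooth and supported in $(-1,1)^{n-d}\times(-1,3)$, such that $\varphi(x'')=x_n$ near $\{0\}\times[0,2]$. By modifying $\varphi$ in a ball away from this segment we make as many moments vanish as \eqref{bumps} requires. Put $\delta_0=1$, and choose $\delta_i>0$ with $4^i\delta_i^{q/p-1}\le2^{-i}$ for $i\ge1$. This is where $q>p$ is used.

We construct functions $g_i\in C_0^\infty$, supported in a fixed ball, and finite families $\mathcal G_i$ of disjoint compact segments parallel to $e_n$ inside this ball, with these properties:
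\begin{itemize}
\item $\nabla g_i=2^{-i}e_n$ near each $\Gamma\in\mathcal G_i$;
\item the intervals $g_i(\Gamma)$, $\Gamma\in\mathcal G_i$, cover $[0,1]$;
\item each $\Gamma\in\mathcal G_i$ has length at most $\delta_i$, and the total length is at most $4^i$.
\end{itemize}
Let $\mathcal G_0$ consist of the segment from $0$ to $e_n$, and let $g_0=x_n$ near it.

Given $g_i$ and $\mathcal G_i$, choose disjoint convex neighbourhoods $U_\Gamma$ of the segments on which $\nabla g_i=2^{-i}e_n$. Consider one segment $\Gamma=\{y+te_n\mid0\le t\le\ell\}$. Assign to it a large integer $k$ that has not been used for any other segment, at this or an earlier stage. With $\tau=2^{-kb}$ put
\[
 z_j=y+2\,(j\bmod4)\,2^{-ka_d}e_d+j\tau e_n,\qquad 0\le j\le\ell/\tau,
\]
and add to $g_i$ the functions
\begin{equation}\label{move}
 -2^{-i-1}\tau\,\varphi\bigl(2^{ka''}(x''-z_j)\bigr).
\end{equation}
Their supports are disjoint. We take $k$ so large that these supports lie in $U_\Gamma$ and that $\tau\le\min(\ell,\delta_{i+1}/2)$. Doing this for every $\Gamma\in\mathcal G_i$ defines $g_{i+1}$. The family $\mathcal G_{i+1}$ consists of all the segments $\Gamma_j=\{z_j+te_n\mid0\le t\le2\tau\}$ so obtained.

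Near $\Gamma_j$ we have
\[
 g_{i+1}(x'')=g_i(y)+2^{-i}j\tau+2^{-i-1}(x''-z_j)\cdot e_n .
\]
Hence $g_{i+1}(\Gamma_j)=g_i(y)+2^{-i}[\,j\tau,(j+1)\tau\,]$, and these intervals cover $g_i(\Gamma)$. The segments $\Gamma_j$ have total length at most $4\ell$. This completes the induction.

The functions \eqref{move} have $C^1$-norm at most $C2^{-i}$, because $b$ is the largest weight. So $g_i$ converges in $C^1$ to a function $g$. Given $t\in[0,1]$, there are points $x''_i$ in a fixed ball with $g_i(x''_i)=t$ and $|\nabla g_i(x''_i)|=2^{-i}$. Any accumulation point of them is a critical point of $g$ with value $t$.

It remains to apply \eqref{bumps} to $\chi(g-g_0)$, with $s=s_*$. For the integer $k$ assigned to a segment of length $\ell$ we have $|A_k|\le2^{-kb}$ and $\#Y_k\le2\ell\,2^{kb}$. Since $s_*-b=(s_0-b)/p$, the corresponding entry on the right-hand side of \eqref{bumps} is at most $(2\ell)^{1/p}$. Finally,
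\[
 \sum_i\sum_{\Gamma\in\mathcal G_i}\ell(\Gamma)^{q/p}\le\sum_i4^i\delta_i^{q/p-1}<\infty .
\]
Thus $\chi g\in B^{s_*,a}_{p,q}$.\qed

\appendix

\section{Notation and function spaces}\label{app-spaces}

Outer Lebesgue measure is denoted by $|E|$, and $e_i$ is the unit vector in the $x_i$-direction. We write $t_+=\max(t,0)$, $|a|=a_1+\dots+a_n$, $t^ax=(t^{a_1}x_1,\dots,t^{a_n}x_n)$ and $|x|_a=\max_i|x_i|^{1/a_i}$.

Fix a real, even $\psi\in C_0^\infty(\R^n)$ with $\psi(\xi)=1$ for $|\xi|_a\le1$ and $\psi(\xi)=0$ for $|\xi|_a\ge2$. For a tempered distribution $f$ put
\[
 S_kf=\mathcal F^{-1}\bigl[\psi(2^{-ka}\cdot)\mathcal Ff\bigr],\qquad f_0=S_0f,\qquad f_k=S_kf-S_{k-1}f .
\]
The spaces $\B$ and $\F$ are defined by the quasi-norms
\[
 \bigl\|\,(2^{ks}\|f_k\|_{L_p})_k\,\bigr\|_{\ell_q}\qquad\text{and}\qquad
 \bigl\|\,\|(2^{ks}f_k)_k\|_{\ell_q}\,\bigr\|_{L_p},
\]
and maps belong to them if their components do. For their theory see \cite{Ya}, and \cite{Tr} for the isotropic case. Multiplication by a function in $C_0^\infty$ preserves both spaces \cite{Ya,Jo}. The spaces increase with $q$, and for $t<s$ and every $r$,
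\begin{equation}\label{emb}
 B^{s,a}_{p,\min(p,q)}\subset\F\subset B^{s,a}_{p,\max(p,q)},\qquad \B\subset B^{t,a}_{p,r}.
\end{equation}

With a fixed $N>\max(b,|a|/p)$, the Peetre maximal functions are
\begin{equation}\label{peetre}
 f_j^*(x)=\sup_{y\in\R^n}\frac{|f_j(x-y)|}{(1+2^j|y|_a)^N}.
\end{equation}
Writing $f_j$ as its own convolution with a dilated Schwartz function, one gets
\begin{equation}\label{deriv}
 |\partial^\beta f_j(x)|\le C_\beta\,2^{j\,a\cdot\beta}f_j^*(x).
\end{equation}
Peetre's inequality $f_j^*\le C(\mathcal M|f_j|^r)^{1/r}$ holds for $r\ge|a|/N$, where $\mathcal M$ is the anisotropic Hardy--Littlewood operator; see \cite[1.3.1]{Tr} and, for general dilations, \cite[Lem.~3.4]{KVV}. Taking $r<p$ gives
\begin{equation}\label{maxineq}
 \sup_j\|2^{js}f_j^*\|_{L_p}\le C\|f\|_{B^{s,a}_{p,\infty}},\qquad
 \bigl\|\sup_j2^{js}f_j^*\bigr\|_{L_p}\le C\|f\|_{F^{s,a}_{p,\infty}} .
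\end{equation}

\section{Polynomials and atoms}

The first result is Yomdin's estimate of near-critical values \cite{Yo}; see also \cite[Ch.~7]{YC}.

\begin{prop}\label{p-yomdin}
Let $P\colon\R^n\to\R^d$ be a polynomial map of degree at most $M$, let $\lambda_1,\dots,\lambda_d\ge0$ and let $\eta>0$. The set
\[
 \{\,P(x)\mid x\in[0,1]^n,\ \sigma_i(DP(x))\le\lambda_i\text{ for }i=1,\dots,d\,\}
\]
can be covered by at most $C\sum_{i=0}^d\lambda_1\cdots\lambda_i\,\eta^{-i}$ balls of radius $\eta$, where $C=C(n,d,M)$. In particular its $\eta$-neighbourhood has measure at most $C\prod_{i=1}^d(\lambda_i+\eta)$.
\end{prop}

We also use the following consequence of the Remez inequality of Yu.~A.~Brudnyi and M.~I.~Ganzburg \cite{BG}. If $P$ is a polynomial, $R$ is a box and $E\subset R$ is measurable with $|E|\ge|R|/2$, then
\begin{equation}\label{remez}
 \int_R|P|\,dx\le C(n,\deg P)\int_E|P|\,dx .
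\end{equation}

The last result is one half of the atomic decomposition theorem of W.~Farkas \cite{Fa}, in the form given by W.~Farkas, J.~Johnsen and W.~Sickel \cite[App.~C]{FJS}.

\begin{prop}\label{p-atoms}
Let $s>0$ and $c>0$. For $k\ge0$ and $z\in\mathbb Z^n$ let $\rho_{kz}$ be a smooth function supported in $2^{-ka}(z+[-c,c]^n)$, such that
\[
 |\partial^\beta\rho_{kz}|\le2^{k(a\cdot\beta-s+|a|/p)}\quad\text{for }a\cdot\beta\le s+a_n,
\]
and, if $k\ge1$,
\[
 \int x^\beta\rho_{kz}\,dx=0\quad\text{for }a\cdot\beta\le|a|(\tfrac1p-1)_+-s .
\]
Then
\[
 \Bigl\|\sum_{k,z}\lambda_{kz}\rho_{kz}\Bigr\|_{\B}\le C\,\bigl\|\,(\|(\lambda_{kz})_z\|_{\ell_p})_k\,\bigr\|_{\ell_q},
\]
and the series converges in $\mathcal S'$ whenever the right-hand side is finite.
\end{prop}

\begin{thebibliography}{99}

\bibitem{Ba} S.~M.~Bates, \emph{Toward a precise smoothness hypothesis in Sard's theorem}, Proc. Amer. Math. Soc. \textbf{117} (1993), 279--283.

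\bibitem{BKK} J.~Bourgain, M.~V.~Korobkov and J.~Kristensen, \emph{On the Morse--Sard property and level sets of $W^{n,1}$ Sobolev functions on $\R^n$}, J. Reine Angew. Math. \textbf{700} (2015), 93--112.

\bibitem{BG} Yu.~A.~Brudnyi and M.~I.~Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. \textbf{7} (1973), 345--356.

\bibitem{DP} L.~De~Pascale, \emph{The Morse--Sard theorem in Sobolev spaces}, Indiana Univ. Math. J. \textbf{50} (2001), 1371--1386.

\bibitem{Fa} W.~Farkas, \emph{Atomic and subatomic decompositions in anisotropic function spaces}, Math. Nachr. \textbf{209} (2000), 83--113.

\bibitem{FJS} W.~Farkas, J.~Johnsen and W.~Sickel, \emph{Traces of anisotropic Besov--Lizorkin--Triebel spaces---a complete treatment of the borderline cases}, Math. Bohem. \textbf{125} (2000), 1--37.

\bibitem{FKR} A.~Ferone, M.~V.~Korobkov and A.~Roviello, \emph{On some universal Morse--Sard type theorems}, J. Math. Pures Appl. \textbf{139} (2020), 1--34.

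\bibitem{Jo} J.~Johnsen, \emph{Pointwise multiplication of Besov and Triebel--Lizorkin spaces}, Math. Nachr. \textbf{175} (1995), 85--133.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KVV} S.~Koppensteiner, J.~T.~van Velthoven and F.~Voigtlaender, \emph{Anisotropic Triebel--Lizorkin spaces and wavelet coefficient decay over one-parameter dilation groups, I}, arXiv:2104.14361.

\bibitem{KK} M.~V.~Korobkov and J.~Kristensen, \emph{On the Morse--Sard theorem for the sharp case of Sobolev mappings}, Indiana Univ. Math. J. \textbf{63} (2014), 1703--1724.

\bibitem{Mo} A.~P.~Morse, \emph{The behavior of a function on its critical set}, Ann. of Math. \textbf{40} (1939), 62--70.

\bibitem{No} A.~Norton, \emph{The Zygmund Morse--Sard theorem}, J. Geom. Anal. \textbf{4} (1994), 403--424.

\bibitem{Sa} A.~Sard, \emph{The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. \textbf{48} (1942), 883--890.

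\bibitem{Tr} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Wh} H.~Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. \textbf{1} (1935), 514--517.

\bibitem{Ya} M.~Yamazaki, \emph{A quasi-homogeneous version of paradifferential operators, I}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{33} (1986), 131--174.

\bibitem{Yo} Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\bibitem{YC} Y.~Yomdin and G.~Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. \textbf{1834}, Springer, 2004.

\end{thebibliography}

\end{document}
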